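# The AdS/CFT spectral equations in the sl(2) sector: existence, uniqueness and convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the AdS₅/CFT₄ spectral problem for an arbitrary sl(2) state to six nonlinear integral equations on a circle. We prove that at small coupling they have a locally unique solution, reached by a geometrically convergent iteration, and that this solution obeys all equations of the quantum spectral curve. The curve turns out to be overdetermined by two conditions, and we derive the two identities that make it consistent. It follows that the weak coupling expansion of every sl(2) dimension, including that of the Konishi operator, exists to all orders and has a nonzero radius of convergence.

## 1 Introduction

The finite volume spectrum of an integrable field theory is encoded in a Y-system [1], which can sometimes be compressed into a few nonlinear integral equations [2]. Such equations define a spectrum only if they have solutions and the solutions are isolated. For several relativistic models and for the Toda chain this has been proved by fixed point methods [3–5].

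For the AdS₅/CFT₄ Y-system [6] the compression was achieved by Gromov, Kazakov, Leurent and Volin [7]. Their finite system (FiNLIE) was worked out for symmetric sl(2) states. Its derivation assumes that the large volume pattern of zeros and poles persists. The convergence of its iterative solution was observed numerically for the Konishi state.

The same authors later replaced FiNLIE by the quantum spectral curve (QSC) [8]. The QSC has been expanded to ten loops in the sl(2) sector [9] and solved perturbatively for general states [10]. It has also been solved numerically [11, 12] and, recently, expanded at strong coupling [13]. Its fishnet limit has been solved to all orders [14].

The work on the full QSC takes the existence of a solution for granted. In [9, 10] the expansion in the coupling is an ansatz, and in [9] the integrality of the spin is a check made order by order. The method of [11] minimizes the mismatch in the equations. The weak coupling series is expected to converge for $|g|<1/4$ [13, 15]. To our knowledge, neither existence nor a nonzero radius of convergence has been proved for any unprotected operator.

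There are three obstacles. The branch points collide as $g\to0$. The exponents at infinity become resonant in the same limit. Finally, the linearized equations have Fredholm index $-2$, so the implicit function theorem does not apply to them.

We treat the first obstacle by solving the equations near the cut in variables that stay regular at $g=0$. We treat the second by comparing the difference equation with a Fuchsian differential equation. For the third we allow two auxiliary poles, which raises the index to zero, and then prove that their residues vanish. This gives existence, local uniqueness and convergence for every sl(2) state, with no parity restriction and no hypothesis on zeros. The proof gives no numerical bound on the radius.

Section 2 recalls the QSC and fixes notation. Section 3 builds the ingredients of the integral equations, which are listed in section 4 together with the main theorem. Section 5 solves them, and section 6 recovers the QSC. Three longer arguments are placed in appendices.

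## 2 Generalities on the quantum spectral curve

### 2.1 The Pμ-system

Let $16\pi^2g^2$ be the 't Hooft coupling, and put
$$\epsilon=g^2,\qquad y=\tfrac12\big(u+\sqrt{u^2-4\epsilon}\big),\qquad \tilde y=\epsilon/y=u-y,$$
with $y\simeq u$ at infinity. We write $f^{[k]}=f(u+ik/2)$, $f^\pm=f^{[\pm1]}$ and $\nabla f=f^{[2]}-f$.

At twist $L\ge2$ the unknowns are $\mathbf P_a$ and $\mu_{ab}=-\mu_{ba}$, where $a,b=1,\dots,4$ and $\mu_{14}=\mu_{23}$. The functions $y^{L/2}\mathbf P_a$ are holomorphic off the cut $[-2g,2g]$, and $\mu$ is holomorphic off $[-2g,2g]+i\mathbb Z$. Near the cut both are holomorphic in $y$, and a tilde denotes the continuation $y\to\tilde y$. The equations are [8, 9]
$$\tilde{\mathbf P}=\mu\chi\mathbf P,\qquad \tilde\mu_{ab}-\mu_{ab}=\mathbf P_a\tilde{\mathbf P}_b-\tilde{\mathbf P}_a\mathbf P_b,\qquad \tilde\mu=\mu^{[2]},\qquad \operatorname{Pf}\mu=1. \tag{2.1}$$
The nonzero entries of $\chi$ are $\chi^{23}=\chi^{41}=1$ and $\chi^{32}=\chi^{14}=-1$. As $\operatorname{Re}u\to\pm\infty$ one requires
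$$\mathbf P_a\simeq A_au^{n_a-1/2},\qquad \mu_{ab}\sim u^{\Delta+n_a+n_b},\qquad n=\tfrac12\operatorname{diag}(-L-1,\,1-L,\,L-1,\,L+1), \tag{2.2}$$
$$A_1A_4=\frac{[(L-S+2)^2-\Delta^2][(L+S)^2-\Delta^2]}{16iL(L+1)},\qquad A_2A_3=\frac{[(L+S-2)^2-\Delta^2][(L-S)^2-\Delta^2]}{16iL(L-1)}. \tag{2.3}$$
We take this as the definition of the spectral problem. As shown in [8], the T-functions of [7] are generated from $\mathbb T_{1,s}=\mathbf P_1^{[s]}\mathbf P_2^{[-s]}-\mathbf P_2^{[s]}\mathbf P_1^{[-s]}$ and $\mathbf T_{0,1}=\mu_{12}^2$.

As in [9], a *state* is a nonconstant polynomial $Q=\prod_{j=1}^S(u-u_j)$ such that
$$Q\ \text{ divides }\ (u+\tfrac i2)^LQ^{[2]}+(u-\tfrac i2)^LQ^{[-2]},\qquad Q(\tfrac i2)=Q(-\tfrac i2). \tag{2.4}$$
The roots are real, since otherwise the two terms would have different moduli at a root with the largest $|\operatorname{Im}u_j|$. They are simple, because on the real axis the ratio of the two terms is a phase with nonvanishing derivative. The second condition forces $S\ge2$. We set
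$$E=\sum_j\frac1{u_j^2+1/4}>0 .$$

### 2.2 Notations

Let $\langle v,w\rangle=v^T\chi w$, $v^*=v^T\chi$ and $v\wedge w=vw^*-wv^*$, and let $e_a$ be the standard basis. A *five-vector* is a traceless matrix $m$ with $\langle mv,w\rangle=\langle v,mw\rangle$. Explicitly,
$$m=\begin{pmatrix}m_3&-m_2&m_1&0\\ m_4&-m_3&0&m_1\\ m_5&0&-m_3&m_2\\ 0&m_5&-m_4&m_3\end{pmatrix},\qquad m^2=m_1m_5-m_2m_4+m_3^2 . \tag{2.5}$$
It satisfies $\langle v,mv\rangle=0$. The group $Sp(4)$ acts on five-vectors by conjugation, through $SO(5)$.

Put $p=y^{L/2}\mathbf P$ and $m=g^L\mu\chi$, so that $(m_1,\dots,m_5)=g^L(\mu_{12},\mu_{13},\mu_{14},\mu_{24},\mu_{34})$. Then $p_a\simeq A_au^{d_a}$ with $d=(-1,0,L-1,L)$. The system (2.1) becomes $\tilde m=m^{[2]}$ together with
$$y^L\tilde p=mp,\qquad \tilde m-m=p\wedge\tilde p,\qquad m^2=\epsilon^L. \tag{2.6}$$
These equations imply $\tilde m=UmU^{-1}$, where the powers of the symplectic matrix $U$ are
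$$U^s=1+s\,y^{-L}pp^*. \tag{2.7}$$

Let $\mathbb D=\{|u|<r\}$ with $2|g|<r<1/4$, and let $\Gamma$ be its boundary. Let $\mathcal W$ be the Banach algebra of absolutely convergent Laurent series on $\Gamma$, and $\mathcal H$ its subalgebra of Taylor series. The projectors $\Pi_{\ge k}$, $\Pi_{<k}$, and so on, retain the indicated powers of $u$.

"Periodic" means $i$-periodic. A periodic function lives on the sphere $\mathbb C/i\mathbb Z\cup\{\pm\infty\}$, and it is holomorphic at $\pm\infty$ if it has at most power growth there. We call $f\in\mathcal W$ *exterior* if it extends to a bounded periodic holomorphic function outside $\mathbb D+i\mathbb Z$. Define
$$(\mathcal Kf)(u)=\frac1{2i}\oint_\Gamma\big[\coth\pi(v-u)-\coth\pi v\big]f(v)\,dv,\qquad u\in\mathbb D. \tag{2.8}$$
Up to a regular term this is a Cauchy integral, so $\mathcal K:\mathcal W\to u\mathcal H$ is bounded. On $\mathcal H$ it acts as $f\mapsto f-f(0)$. By the Plemelj formula $f-\mathcal Kf$ is exterior, and an exterior element of $\mathcal H$ is constant. Hence $f$ is exterior if and only if $\mathcal Kf=0$.

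## 3 Building blocks of the solution

### 3.1 General solution near the cut

Take $b_1,b_2,\nu_1,\dots,\nu_4\in\mathcal H$ with $\nu_1$ invertible. For $\alpha=1,2$ define
$$p_\alpha=\delta_{\alpha2}+\Pi_{<0}(\tilde yb_\alpha)=\delta_{\alpha2}+\int_{-2g}^{2g}\frac{dv}{2\pi}\,\frac{\sqrt{4g^2-v^2}\;b_\alpha(v)}{u-v}. \tag{3.1}$$
Since $p_\alpha-\tilde yb_\alpha\in\mathcal H$, we have $\tilde p_\alpha=p_\alpha+(y-\tilde y)b_\alpha$. Next put
$$p_3=\frac{y^L\tilde p_1+\nu_2p_2-\nu_3p_1}{\nu_1},\qquad p_4=\frac{y^L\tilde p_2+\nu_3p_2-\nu_4p_1}{\nu_1},\qquad \nu_5=\frac{\epsilon^L+\nu_2\nu_4-\nu_3^2}{\nu_1}. \tag{3.2}$$

The five-vector $\nu$ obeys $\nu^2=\epsilon^L$ and $\nu p=y^L\tilde p$. The upper half of the last relation is (3.2). For the lower half, let $f=(p_1,p_2)^T$ and let $N$ be the upper left $2\times2$ block of $\nu$. Since $N^2=\epsilon^L-\nu_1\nu_5$,
$$\nu_5f-N\,\frac{y^L\tilde f-Nf}{\nu_1}=y^L\,\frac{\tilde y^Lf-N\tilde f}{\nu_1}=y^L(\tilde p_3,\tilde p_4)^T .$$
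In particular $\langle p,\tilde p\rangle=0$, and (2.6) is solved by
$$m=\nu-\tfrac12p\wedge\tilde p=U^{-1/2}\nu U^{1/2},\qquad \tilde m=\nu+\tfrac12p\wedge\tilde p=U^{1/2}\nu U^{-1/2}. \tag{3.3}$$

Conversely, given a solution of the Pμ-system with $p_2(\infty)=1$, set $b_\alpha=(\tilde p_\alpha-p_\alpha)/(y-\tilde y)$ and $\nu=(m+\tilde m)/2$. We call these its *data*. They have no cut in $\mathbb D$, and (3.1)–(3.3) hold whenever $\nu_1$ is invertible.

As elements of $\mathcal W$, the functions $p,\tilde p,m,\tilde m$ depend holomorphically on the data and on $\epsilon$, including at $\epsilon=0$.

### 3.2 Zero coupling

At $\epsilon=0$ we have $y=u$ and $p=(0,1,p_3,p_4)$. The equations then include
$$\begin{gathered}\tilde p_1=-\nabla m_1,\qquad m_2=p_3m_1+u^L\nabla m_1,\qquad u^L\tilde p_2=p_4m_1-m_3,\\ \nabla m_2=p_3\nabla m_1,\qquad \nabla m_3=p_4\nabla m_1,\qquad u^L\nabla m_4=m_5-p_3m_4+2p_4m_3-p_4^2m_1.\end{gathered} \tag{3.4}$$
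Eliminating $m_2$ gives the Baxter equation, as in [8, 9]:
$$m_1^{[2]}\nabla p_3+\nabla(u^L\nabla m_1)=0. \tag{3.5}$$

We need the complete leading order solution. Take $m_1=Q^-/\big(iE\,Q(\frac i2)\big)$, so that $-\nabla m_1=u+O(u^2)$. By (2.4), equation (3.5) defines a polynomial $p_3$ with $p_3(0)=0$. Define a polynomial $p_4$ and polynomial vectors $\phi,\psi$ by
$$\phi_1=1,\quad \phi_2=Eu+\beta,\quad \nabla\phi_3=iEp_3,\quad p_4=iEu^L+p_3\phi_2-\phi_3,\quad \nabla\phi_4=iEp_4,$$
$$\psi_1=0,\quad \psi_2=m_1,\quad \psi_3=p_3m_1+u^L\nabla m_1,\quad \nabla\psi_4=p_4\nabla m_1 .$$
Then $\langle p,\phi\rangle=iEu^L$ and $\langle p,\psi\rangle=u^L\nabla m_1$. Using (3.5), we see that $\phi$, $\psi$ and $e_4$ all solve $v^{[2]}=Uv$. Hence $\langle\phi,\psi\rangle$ is constant, and we make it zero with the summation constant in $\psi_4$.

The five-vector $m=\phi\wedge\psi$ now solves (2.6) with $\tilde m=m^{[2]}$ and $\tilde p=iE\psi-\phi\nabla m_1$. Note that $me_4=\psi$, $\tilde p_1(0)=0$ and $\tilde p_2(0)=1$. We fix $\beta$ and the constants in $\phi_3,\phi_4$, in that order, by $\tilde p_2'(0)=p_4(0)=m_4(0)=0$. The resulting data are polynomials with
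$$b_1(0)=1,\qquad b_2(0)=\nu_2(0)=\nu_3(0)=\nu_4(0)=0. \tag{3.6}$$
Since $\nu_1(0)=1/(iE)$, we can choose $r$ so that $\nu_1\neq0$ on $\overline{\mathbb D}$.

We call this solution the *base point*. Its leading coefficients are
$$A_3=-i\,\frac{S(L+S-1)}{L-1},\qquad A_4=-iE\,\frac{(S-1)(L+S)}{L}. \tag{3.7}$$
For the Konishi state, $L=2$ and $Q=u^2-\frac1{12}$. One finds $E=6$, $p_3=-6iu$, $p_4=-12iu^2$, $b_1=1$ and $b_2=3u$.

Conditions (3.6) and $p_2(\infty)=1$ fix the H-symmetry of the QSC, that is, the action of constant lower triangular symplectic matrices. This group consists of two rescalings, the shift of $p_2$ by a multiple of $p_1$, and the shifts of $\nu_2,\nu_3,\nu_4$ by multiples of $\nu_1$. A solution obeying these six conditions is called *normalized*.

### 3.3 Solutions analytic in a half-plane

Let $p_a\in\Pi_{\le d_a}\mathcal W$ be arbitrary functions close to their base values, and let $\epsilon$ be small. At large $u$,
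$$V\equiv(u+i)^{-n}Uu^n=1+\frac{iK}u+O(u^{-2}),\qquad K=-n-iAA^*.$$
The formula for the determinant of a rank one perturbation gives
$$\det(\lambda-K)=(\lambda^2-n_3^2)(\lambda^2-n_4^2)+i(L+1)A_1A_4(\lambda^2-n_3^2)-i(L-1)A_2A_3(\lambda^2-n_4^2). \tag{3.8}$$
Denote the roots by $\pm\lambda_1,\pm\lambda_2$. At the base point, the growth of $u^{-n}\psi$ and $u^{-n}\phi$ shows that
$$\lambda_1=S+\tfrac{L-1}2\;>\;\lambda_2=\tfrac{L+1}2 .$$
So the roots are simple and depend holomorphically on $p$.

Appendix A constructs two symplectic matrix solutions of the difference equation, $\Psi^{[2]}=U\Psi$ and $\Phi^{[2]}=U\Phi$. They play the role of the functions $Q_{a|i}$ of [8] and have the following properties.

**(a)** $\Psi$ is holomorphic outside the discs $\mathbb D-ik$, $k\ge0$, and $\Phi$ is holomorphic outside $\mathbb D+ik$, $k\ge1$. Both are holomorphic in $(p,\epsilon)$. Uniformly in these parameters, $\Psi$ has power growth in upper half-planes and $\Phi$ in lower half-planes.

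**(b)** The periodic matrix $\Omega=\Psi^{-1}\Phi$ has $\Omega(+\infty)=1$ and $\Omega(-\infty)=Z$, where
$$Ze_3=\zeta_1e_3,\qquad Ze_4\in\zeta_2e_4+\mathbb Ce_3,\qquad \zeta_j=(-1)^{L+1}e^{2\pi i\lambda_j}.$$

**(c)** Suppose all $A_a\ne0$, and let $\omega$ be a constant five-vector with $\omega_1\neq0$. Then the components of $\Psi\omega\Psi^{-1}$ have exactly the powers prescribed for $\mu$ in (2.2), with $\Delta=\lambda_1+\lambda_2$.

**(d)** At the base point $\Psi=(\phi,\psi,q,e_4)$ for a certain solution $q$, and
$$\Omega=1+h\,e_2e_2^*,\qquad h=\sum_{k\in\mathbb Z}\rho^{[2k]},\qquad \rho=\frac1{u^Lm_1m_1^{[2]}}. \tag{3.9}$$

The function $h$ has a pole of order $L$ at the origin, so it is not constant. We fix a real $u_0>1/2$ with
$$h(u_0)\,h'(u_0)\ne0, \tag{3.10}$$
and put $\tau(u)=\pi\coth\pi(u-u_0)$.

## 4 Finite set of equations

### 4.1 List of equations

The unknown is
$$X=(b_1,b_2,\nu_1,\nu_2,\nu_3,\nu_4;\ \kappa_2,\kappa_3)\in\mathcal H^6\oplus\mathbb C^2,$$
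subject to (3.6). Given $X$, compute $p$ and $\tilde m$ from (3.1)–(3.3). Compute $\Psi$ from the truncated vector $\Pi_{\le d_a}p_a$. On $\Gamma$ set
$$\omega=(\Psi^{[2]})^{-1}\,\tilde m\,\Psi^{[2]},\qquad w_k=\omega_k/\omega_1. \tag{4.1}$$
The equations are
$$\boxed{\begin{gathered}\Pi_{\ge L}\,p_3=0,\qquad \Pi_{\ge L+1}\,p_4=0,\qquad \mathcal K\omega_1=0,\\ \mathcal K(w_2-\kappa_2\tau)=0,\qquad \mathcal K(w_3-\kappa_3\tau)=0,\qquad \mathcal Kw_4=0.\end{gathered}} \tag{4.2}$$
We abbreviate them as $\mathcal F(X,\epsilon)=0$, where $\mathcal F$ takes values in $u^L\mathcal H\oplus u^{L+1}\mathcal H\oplus(u\mathcal H)^4$.

Let $X_0$ be the base point with $\kappa_2=\kappa_3=0$. By (d), $\omega=e_1\wedge e_2$ there, so $\omega_1=1$, $w_k=0$ and $\mathcal F(X_0,0)=0$. By section 3.1 and (a), $\mathcal F$ is holomorphic near $(X_0,0)$.

### 4.2 Main result

A *perturbative solution* for the state $Q$ is the object computed in [9]. It is a pair of formal series $p,m$ in $\epsilon$ with these properties:

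- The coefficients of $p_a$ are Laurent polynomials of degree at most $d_a$. Those of $m$ are meromorphic, with poles only in $i\mathbb Z$ and power growth in horizontal strips.
- Equations (2.6) hold with $\tilde m=m^{[2]}$, the first of them defining $\tilde p$.
- For $f=p$ and $f=m$, both $f+\tilde f$ and $(f-\tilde f)/\sqrt{u^2-4\epsilon}$ are regular at $u=0$ in every order.
- The leading term of $m$ is polynomial, and its component $m_1$ is a nonzero multiple of $Q^-$.

**Theorem.** *For every $L\ge2$ and every state $Q$ there are constants $g_0,C>0$ and a neighbourhood $\mathcal U$ of $X_0$ such that the following holds for all complex $|g|<g_0$.*

1. *Equations (4.2) have exactly one solution $X\in\mathcal U$, and it is holomorphic in $g^2$. The operator $\mathcal D=\partial_X\mathcal F(X_0,0)$ is invertible, and*
$$X_{k+1}=X_k-\mathcal D^{-1}\mathcal F(X_k,g^2)\quad\text{satisfies}\quad\|X_k-X\|\le(C|g|^2)^{k+1}\to0. \tag{4.3}$$
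2. *The solution has $\kappa_2=\kappa_3=0$. For $g\ne0$ it defines a solution of (2.1)–(2.3) with $S=\deg Q$, which is the only normalized solution with data in $\mathcal U$. The dimension is holomorphic in $g^2$, real for real $g^2$, and*
$$\Delta=L+S+2Eg^2+O(g^4). \tag{4.4}$$
3. *A perturbative solution exists to all orders and is unique up to H-symmetry. It is the Taylor series of the exact solution. In particular, the perturbative series for $\Delta$ converges to the exact dimension for $|g|<g_0$.*

## 5 Iterative solution

We first compute the index of $\mathcal D$. At $\epsilon=0$ the entries of $p$, $\tilde m$ and $\omega$ lie in $\mathcal H$. The matrix $\Psi$ depends on $X$ only through two polynomials of bounded degree. Its variation therefore contributes an operator of finite rank, which does not affect the index.

With $\Psi$ frozen, the map
$$(b_1,b_2,\nu_1,\dots,\nu_4)\mapsto(p_3,p_4,\omega_1,w_2,w_3,w_4)$$
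acts pointwise in $u$. Its Jacobian is a product of three factors:

- Replacing $b_1,b_2$ by $p_3,p_4$ gives $u^{2L+2}/\nu_1^2$, by (3.2).
- At fixed $p$, the map $\nu\mapsto\omega$ is an $SO(5)$ rotation. It preserves the form $d\nu_1\cdots d\nu_4/\nu_1$ on the cone $\nu^2=0$, and so gives $\omega_1/\nu_1$.
- Replacing $\omega_k$ by $w_k$ gives $\omega_1^{-3}$.

At $X_0$ the derivative is thus multiplication by a holomorphic matrix with determinant $u^{2L+2}/\nu_1^3$. On $\mathcal H^6$ this is a Fredholm operator of index $-(2L+2)$.

The six projections in (4.2) are onto, and their kernels have total dimension $L+(L+1)+4$. Conditions (3.6) remove five dimensions, and $\kappa_2,\kappa_3$ add two. Hence
$$\operatorname{ind}\mathcal D=-(2L+2)+(2L+5)-5+2=0 .$$
Without the auxiliary constants the index would be $-2$.

Appendix B proves that $\ker\mathcal D=0$, so $\mathcal D$ is invertible. The holomorphic implicit function theorem gives $X(\epsilon)$ and its local uniqueness. On a ball of radius $O(|\epsilon|)$ about $X(\epsilon)$ containing $X_0$, the map in (4.3) has derivative $O(|\epsilon|)$. This proves part 1.

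## 6 Recovering the quantum spectral curve

### 6.1 Gluing

For a solution of (4.2), $p$ equals its truncation on $\Gamma$. It is therefore holomorphic in the whole cut plane, with $p_a=O(u^{d_a})$.

The function $\omega_1$ is exterior and close to $1$ on $\Gamma$. By the maximum principle it has no zeros outside the discs, including at $\pm\infty$. So $\omega$ extends to a periodic five-vector, with $\omega_5$ fixed by $\omega^2=\epsilon^L$. It is bounded at $\pm\infty$ and has poles at most at $u_0+i\mathbb Z$.

Outside the discs put $m=\Psi\omega\Psi^{-1}$. It obeys $m^{[2]}=UmU^{-1}$. By (4.1), its boundary values $m$ and $m^{[2]}$ on $\Gamma$ are the two functions (3.3). Hence it continues into $\mathbb D$ and $\mathbb D+i$, with $\tilde m=m^{[2]}$. The difference equation continues it into the other discs. All of (2.1) holds, except that $m$ may have poles at $u_0+i\mathbb Z$.

### 6.2 The auxiliary poles are absent

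Consider $G=\omega\Omega$, a version of the gluing matrix of [11]. Near the cut,
$$G=(\Psi^{[2]})^{-1}U^{1/2}\nu\,U^{1/2}\,\Phi,\qquad U^{1/2}\nu\,U^{1/2}=\nu+\tfrac12(p\tilde p^*+\tilde pp^*). \tag{6.1}$$
The last expression is invariant under the tilde, so $G$ is holomorphic in $\mathbb D$. Thus $G$ is meromorphic on the sphere, with a pole at most at $u_0$.

By (2.5), $\omega e_3=\omega_1(e_1-w_3e_3-w_4e_4)$. The function
$$\langle e_3,Ge_3\rangle=\langle\omega e_3,\Omega e_3\rangle$$
therefore has at most one simple pole, with residue $-\kappa_3\,\omega_1\langle e_3,\Omega e_3\rangle|_{u_0}$. By (b) it vanishes at both $+\infty$ and $-\infty$, so it vanishes identically. At $\epsilon=0$ the coefficient of $\kappa_3$ in the residue is $h(u_0)\ne0$. Hence $\kappa_3=0$.

The second identity is a finite coupling counterpart of the fact that the product of the Bethe equations quantizes the total momentum. In appendix C we derive it in the form
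$$\partial_\epsilon\kappa_2=a(\epsilon)\,\kappa_2, \tag{6.2}$$
with $a$ holomorphic at $\epsilon=0$. Since $\kappa_2(0)=0$, it follows that $\kappa_2=0$.

### 6.3 Charges and the dimension

Now $G$ is constant, so $\omega(+\infty)=\omega(-\infty)Z$. The matrix elements $\langle e_4,\cdot\,e_3\rangle$ and $\langle e_3,\cdot\,e_4\rangle$ of this relation give
$$\omega_1(+\infty)=\zeta_1\,\omega_1(-\infty)=\zeta_2\,\omega_1(-\infty).$$
Thus $\lambda_1-\lambda_2$ is an integer; a similar argument appears in [11]. By continuity it equals $S-1$.

Put $\Delta=\lambda_1+\lambda_2$, which is holomorphic in $\epsilon$. Evaluating (3.8) at $\lambda=n_4$ and $\lambda=n_3$ gives (2.3). The coefficient of $\lambda^2$ gives
$$\Delta^2=L^2+1-(S-1)^2+2i(L-1)A_2A_3-2i(L+1)A_1A_4 . \tag{6.3}$$
By (3.1), $A_1=\epsilon+O(\epsilon^2)$ and $A_2=1$. Together with (3.7), this shows that all $A_a\ne0$ for small $g\ne0$. Since $\omega$ approaches its limits exponentially, (c) gives (2.2). Inserting $A_1$ and $A_4$ into the first relation (2.3) gives (4.4), the known one-loop dimension.

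### 6.4 Uniqueness, reality and perturbation theory

**Uniqueness.** Take a normalized solution of (2.1) with $p_a=O(u^{d_a})$, power growth of $\mu$, and data in $\mathcal U$. Then $\omega=\Psi^{-1}m\Psi$ is periodic with power growth, so its components are exterior. The maximum principle shows again that $\omega_1$ has no zeros, so the $w_k$ are exterior too. The data therefore solve (4.2) with $\kappa_2=\kappa_3=0$, and they coincide with $X$.

**Reality.** Let $J=\operatorname{diag}(1,1,-1,-1)$ and $\bar f(u)=\overline{f(\bar u)}$. Since $(Jv)^*=-v^*J$, the map
$$(p,m,\epsilon)\mapsto(J\bar p,\ J\bar m^{[-2]}J,\ \bar\epsilon)$$
preserves the equations and the normalization. It acts isometrically on the data. It fixes the base point, because that point is determined by the real polynomial $Q$ (appendix B). For real $\epsilon$ it therefore fixes the solution. So $A_1,A_2$ are real, $A_3,A_4$ are imaginary, and $\Delta$ is real by (6.3). This completes part 2.

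**Perturbation theory.** By (3.1)–(3.3), the Taylor coefficients of $p,m,\tilde m$ in $\epsilon$ are meromorphic in $\mathbb D$ with poles only at $0$. Together with section 6.1 and Cauchy's estimates in $\epsilon$, this shows that the Taylor series is a perturbative solution.

Conversely, take any perturbative solution. Its leading $p$ is polynomial, so $p_1=0$ and $p_2$ is constant. From $\nabla m_1=-p_2\tilde p_1$ and $m_1\propto Q^-$, the leading values of $p_2$, $b_1(0)$ and $\nu_1(0)$ are nonzero. We may thus normalize the solution. By appendix B its leading term is then $X_0$.

The uniqueness argument above applies to each coefficient, so $\mathcal F(X,\epsilon)=0$ holds as an identity of formal series. At order $\epsilon^k$ this identity expresses $\mathcal DX^{(k)}$, where $X^{(k)}$ is the $k$-th coefficient, through lower coefficients. Since $\mathcal D$ is invertible, the formal series is the Taylor series. This proves part 3. ∎

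## 7 Conclusions

The finite system (4.2) determines every sl(2) dimension in a disc of the coupling plane. Its unknowns are holomorphic in a small disc, its contour is compact, and it needs no separate equations for Bethe roots. Convergence of the iteration, observed numerically for the FiNLIE of [7], is proved for this system. The existence of the QSC solution, the integrality of its spin and the convergence of the series of [9] follow.

The constant $g_0$ depends on the state, and we have not shown that it reaches the expected value $1/4$. The theorem concerns the spectral equations and does not derive them from the gauge theory. Outside the sl(2) sector one needs a substitute for the positivity used in appendix B. The degenerate leading order solutions found in [10] suggest that this will require further ideas.

## A Details of the half-plane solutions

The construction adapts Birkhoff's infinite products [16] so that resonances do not spoil the holomorphic dependence on parameters.

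**Comparison equation.** Fix $\sigma>\|K\|$ on a neighbourhood of the base point, and an integer $\ell\ge4\sigma+2$. There is a connection
$$\mathcal A=\frac Ku+\sum_{k=2}^\ell \frac{K_k}{u^k},\qquad K_k\in\mathfrak{sp}(4),$$
whose transport from $u$ to $u+i$ equals $V+O(u^{-\ell-1})$. Indeed, suppose the two symplectic matrices first differ at order $u^{-k}$. The difference at that order lies in $\mathfrak{sp}(4)$, and adding $K_ku^{-k}$ to $\mathcal A$ changes the transport at that order by $iK_ku^{-k}$. No denominators occur, so $\mathcal A$ is holomorphic in the parameters.

The system $Y'=\mathcal AY$ is Fuchsian at infinity, with exponents $\pm\lambda_1,\pm\lambda_2$. Its decaying solutions form an isotropic plane, which contains the line of solutions with exponent $-\lambda_1$. The line is given by the Frobenius series with the lowest exponent, and the plane by the corresponding series for the exterior square. The recursion for a lowest exponent is never resonant, so both depend holomorphically on the parameters.

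Choose a symplectic fundamental matrix $Y$, holomorphic in the parameters, such that $Ye_3$ spans the line and $Ye_3,Ye_4$ span the plane. Gronwall's inequality gives $Y^{\pm1}=O(|u|^\sigma)$ for bounded $\arg u$.

**Products.** Put $\mathcal R=(Y^{[2]})^{-1}VY=1+O(|u|^{2\sigma-\ell-1})$, and define
$$\Psi=u^nY\,\mathcal R^{-1}(\mathcal R^{[2]})^{-1}(\mathcal R^{[4]})^{-1}\cdots,\qquad \Phi=u^nY\,\mathcal R^{[-2]}\mathcal R^{[-4]}\cdots .$$
Here $u^nY$ is continued from the positive axis, upwards for $\Psi$ and downwards for $\Phi$. The products converge uniformly at large $|u|$ in upper and lower half-planes respectively. They solve the difference equation, and
$$\Psi,\ \Phi=u^nY\big(1+O(|u|^{2\sigma-\ell})\big). \tag{A.1}$$
The difference equation extends them to the domains stated in (a). Property (b) follows with $Z$ the clockwise monodromy of $u^nY$.

**Property (c).** The five-vector $Y\omega Y^{-1}$ solves a Fuchsian system with exponents $0$ and $\pm\lambda_1\pm\lambda_2$. Its trace pairing with $Y(e_3\wedge e_4)Y^{-1}=O(u^{-\lambda_1-\lambda_2})$ is a nonzero multiple of $\omega_1$. Hence it contains the top exponent $\lambda_1+\lambda_2$.

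The leading coefficient is proportional to $k_1\wedge k_2$, where $k_j=(\lambda_j+n)^{-1}A$ are eigenvectors of $K$. The inverses exist by (3.8). The component $ab$ of this bivector is $A_aA_b$ times a nonzero Cauchy determinant. Conjugation by $u^n$ multiplies it by $u^{n_a+n_b}$, which proves (c).

**Property (d).** At the base point, the vectors $\Psi^{-1}\phi$, $\Psi^{-1}\psi$ and $\Psi^{-1}e_4$ are periodic, entire and of power growth, hence constant. The column $q=\Psi e_3$ has exponent $-\lambda_1$, so it is orthogonal to $\phi$ and $e_4$. It is not proportional to $\psi$, so we may normalize $\langle\psi,q\rangle=1$. Since $u^{-n}e_4$ decays, a constant change of $Y$ preserving the line and the plane makes $\Psi=(\phi,\psi,q,e_4)$.

In the same way, and because $\Omega(+\infty)=1$, we get $\Phi=(\phi,\psi,\hat q,e_4)$. Both $q$ and $\hat q$ have vanishing first component. Their normalization then reads $\nabla(q_2/m_1)=\nabla(\hat q_2/m_1)=\rho$. Decay in the respective half-planes gives
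$$\frac{q_2}{m_1}=-\sum_{k\ge0}\rho^{[2k]},\qquad \frac{\hat q_2}{m_1}=\sum_{k<0}\rho^{[2k]}.$$
The difference $\hat q-q$ is orthogonal to $\phi,\psi,e_4$, so it equals $h\psi$. This is (3.9).

**Derivatives.** Let a dot denote the derivative along a holomorphic curve of parameters, and a prime the derivative in $u$. The matrix $\dot YY^{-1}$ solves $W'=[\mathcal A,W]+\dot{\mathcal A}$.

This equation has a formal solution $\sum_{k\ge0}u^{-k}W_k(\log u)$ with polynomial $W_k$, because $\partial_{\log u}-k-\operatorname{ad}K$ is onto on polynomials. Truncate it at order $\ell$ and remove the error by variation of constants from infinity. The result is a true solution of size $O(|u|^{1/2})$. It differs from $\dot YY^{-1}$ by $Y\xi Y^{-1}$, with $\xi$ independent of $u$. By (A.1) and Cauchy's estimates,
$$u^{-n}\big(\dot\Psi\Psi^{-1}-\Psi\xi\Psi^{-1}\big)u^n=O(|u|^{1/2}),\qquad u^{-n}\Phi'\Phi^{-1}u^n=O(u^{-1}) \tag{A.2}$$
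in upper and lower half-planes respectively.

## B The linearized equations have no kernel

Call a function *tame* if it is holomorphic with power growth for $\operatorname{Im}u\ge1$. A tame periodic function is constant.

Let $\delta X\in\ker\mathcal D$. Then $\delta p_1=\delta p_2=0$, while $\delta p_3,\delta p_4$ are polynomials of degrees at most $L-1$ and $L$. By (3.2) and (3.6),
$$\delta p_3(0)=\delta p_4(0)=0,\qquad \delta\tilde p_\alpha=u\,\delta b_\alpha=O(u^2).$$
The gluing of section 6.1 works to first order. It makes $\delta m=\delta(\Psi\omega\Psi^{-1})$ a meromorphic solution of the linearization of (3.4), regular at $0$ and $i$. By (d) and (4.2),
$$(0,\delta m_1,\delta m_2,\delta m_3)^T=\delta m\,e_4=\tau\,(\delta\kappa_2\,q+\delta\kappa_3\,e_4)+\text{tame}. \tag{B.1}$$

**Residue identities.** By (2.4), $\rho$ has opposite residues at $u_j+\frac i2$ and $u_j-\frac i2$. Let $F$ be a polynomial plus $\varphi$, where $\varphi$ is a multiple of $\tau$ or $\tau'$. Suppose that $F=O(u^L)$ at $0$ and that $\nabla F$ is divisible by $m_1^{[2]}$. Then $F\rho$ is regular at $0$, and its residues at $u_j\pm\frac i2$ cancel in pairs. This has two consequences.

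(i) If the polynomial has degree at most $L+2S-2$, the residues of $F\rho$ sum to zero. That is, $\operatorname{Res}_{u_0}(\varphi h)=0$.

(ii) If $\varphi=0$ and $\deg F<L+2S$, partial fractions give $F\rho=\nabla(R/m_1)$ for a polynomial $R$ with $\deg R<S$.

**Step 1: $\delta\kappa_2=0$.** Put
$$F=u^L\big(m_1\delta m_1^{[2]}-m_1^{[2]}\delta m_1\big)=u^L\big(\tilde p_1\delta m_1-m_1\delta\tilde p_1\big)=\langle\psi,\delta m\,e_4\rangle-m_1^2\,\delta p_3 .$$
Equation (3.5) and its linearization give $\nabla F=-(m_1^{[2]})^2\nabla\delta p_3$. By (B.1), $F-\delta\kappa_2\tau$ is tame. It is therefore a polynomial of degree at most $L+2S-1$.

The second form of $F$ shows that $F=O(u^{L+1})$. Since $\nabla F$ is divisible by $(m_1^{[2]})^2$, statement (i) applies to $F'$. It gives $\delta\kappa_2\,h'(u_0)=0$, so $\delta\kappa_2=0$ by (3.10).

**Step 2: $\delta m_1=0$.** We have $\nabla(\delta m_1/m_1)=F\rho$. By (ii) and tameness, $\delta m_1$ is a polynomial of degree at most $S$. It describes a change of normalization together with displacements $\delta u_j$ of the roots. The displacements obey the linearized Bethe equations
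$$\frac{L\,\delta u_j}{u_j^2+1/4}+\sum_k\frac{2(\delta u_j-\delta u_k)}{(u_j-u_k)^2+1}=0 .$$
This Gaudin matrix is positive definite, so $\delta u_j=0$. The condition $\delta b_1(0)=0$ fixes the normalization. Hence $\delta m_1=0$, and then $\delta\tilde p_1=\delta p_3=\delta m_2=0$.

**Step 3: $\delta\kappa_3=0$ and $\delta p_4=0$.** Now put $F=u^L\delta\tilde p_2=m_1\delta p_4-\delta m_3$. By (3.4), $\nabla F=m_1^{[2]}\nabla\delta p_4$. By (B.1), $F+\delta\kappa_3\tau$ is tame, so it is a polynomial of degree at most $L+S\le L+2S-2$. Statement (i) gives $\delta\kappa_3\,h(u_0)=0$, so $\delta\kappa_3=0$.

By (ii), $F\rho=\nabla(R/m_1)$. The left side is $O(u^{-S})$ at infinity, which forces $\deg R\le1$. Thus $\delta\tilde p_2=m_1\nabla R+R\,\tilde p_1$ with $\nabla R$ constant. The double zero of $\delta\tilde p_2$ at the origin gives first $\nabla R=0$ and then $R=0$. Hence $\delta\tilde p_2=\delta p_4=\delta m_3=0$.

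**Step 4: $\delta m_4=0$.** The constraint $m^2=0$ gives $m_1\delta m_5=m_2\delta m_4$. The last equation of (3.4) then becomes $\nabla(\delta m_4/m_1)=0$. The ratio is tame, hence constant, and $\delta\nu_4(0)=0$ makes it zero. Thus $\delta X=0$.

The same steps show that the base point is the only normalized polynomial solution at $\epsilon=0$ with $m_1\propto Q^-$. The normalization and (3.4), (3.5) fix $m_1$, $p_3$ and $m_2$. The difference of two such solutions then obeys exactly the equations of steps 3 and 4.

## C The momentum identity

We derive (6.2). We work on the solution $X(\epsilon)$ near a small $\epsilon\ne0$, with $\kappa_3=0$ and $\kappa\equiv\kappa_2$. A dot denotes $d/d\epsilon$.

### C.1 A central extension

Consider symplectic matrices $M(u,\epsilon)$ that are holomorphic near a given circle. The Polyakov–Wiegmann expression [17]
$$c(M_1,M_2)=\oint\operatorname{tr}\big(M_1^{-1}\dot M_1\,M_2'M_2^{-1}\big)\,du$$
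obeys $c(M_1,M_2)+c(M_1M_2,M_3)=c(M_1,M_2M_3)+c(M_2,M_3)$. So the pairs $(M,\theta)$, with $\theta$ a function of $\epsilon$, form a group under
$$(M_1,\theta_1)(M_2,\theta_2)=\big(M_1M_2,\ \theta_1+\theta_2+c(M_1,M_2)\big).$$
We have $c=0$ when both matrices are holomorphic inside the circle. An involution $M$ has a unique involutive lift, $\widehat M=(M,-\frac12c(M,M))$.

For $N=f\,vv^*$ with a scalar function $f$, define
$$\mathsf E(f,v)=\Big(1+N,\ \ \tfrac12\oint\operatorname{tr}\dot NN'\,du-\partial_\epsilon\oint f\langle v,v'\rangle\,du\Big). \tag{C.1}$$
A scalar factor can be moved from $v$ to $f$, where it appears squared. These lifts have two further properties.

*Addition.* If $\langle v_1,v_2\rangle=0$, then $\mathsf E(f_1,v_1)\mathsf E(f_2,v_2)$ is given by (C.1) with $N=N_1+N_2$ and with $\sum_jf_j\langle v_j,v_j'\rangle$ in the last term.

To see this, note that $N_jN_k=0$ and $\langle v_j,N_k'v_l\rangle=0$. Hence $c(1+N_1,1+N_2)=\oint\operatorname{tr}\dot N_1N_2'\,du$. This expression is symmetric in $1\leftrightarrow2$: differentiate $\operatorname{tr}N_1\dot N_2=0$ in $u$ and $\operatorname{tr}N_1N_2'=0$ in $\epsilon$, and subtract.

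*Covariance.* $(M,\theta)\,\mathsf E(f,v)\,(M,\theta)^{-1}=\mathsf E(f,Mv)$.

Under $f\to sf$ both sides are one-parameter groups lying over the same matrices. It suffices to compare them at first order in $s$. Put $a_u=M^{-1}M'$ and $a_\epsilon=M^{-1}\dot M$, so that $a_\epsilon'=\dot a_u+[a_\epsilon,a_u]$. To first order, integration by parts gives
$$c(M,1+N)-c(1+MNM^{-1},M)=\oint\operatorname{tr}\big(a_\epsilon N'-(\dot N+[a_\epsilon,N])a_u\big)du=-\partial_\epsilon\oint f\langle v,a_uv\rangle\,du .$$
This is exactly the change of the last term of (C.1) under $v\to Mv$.

### C.2 The identity around the cut

Take a circle in $\mathbb D$ surrounding the cut. Let $H=\mathsf E(\frac12y^{-L},p)$, which lifts $U^{1/2}$. Then $H^2=\mathsf E(y^{-L},p)=(U,0)$, since both integrands in (C.1) are holomorphic outside the circle and $O(u^{-2})$. We claim that
$$(\Psi^{[2]},0)^{-1}\,H^2\,(\Phi,0)=(\Omega,0). \tag{C.2}$$

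Put $\Xi=\dot\Psi\Psi^{-1}$, $\Theta=\Phi'\Phi^{-1}$ and $I=\operatorname{tr}\Xi\Theta$. The difference equation gives
$$\nabla I=I_++I_-,\qquad I_+=\operatorname{tr}\big(\Xi^{[2]}U'U^{-1}\big),\qquad I_-=\operatorname{tr}\big(U^{-1}\dot U\,\Theta\big). \tag{C.3}$$
The central term on the left of (C.2) is $\oint(I_--I^{[2]})\,du$.

We may subtract $\Psi\xi\Psi^{-1}$ from $\Xi$. This preserves (C.3), and it changes $\oint I^{[2]}du$ only by $-\oint\operatorname{tr}(\xi\,\Omega'\Omega^{-1})\,du$. That integral vanishes, because its integrand is periodic, regular outside the cuts, and decays at $\pm\infty$.

After the subtraction, (A.2) gives $I_+=O(|u|^{-3/2})$ in the upper half-plane and $I_-=O(u^{-2})$ in the lower one. It also gives $I\to0$ in horizontal strips. Now integrate (C.3) along $\operatorname{Im}u=\frac12$. The left side gives $-\oint I^{[2]}du$. Closing upwards, $I_+$ gives zero. Closing downwards, $I_-$ gives $-\oint I_-\,du$. This proves (C.2).

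Next, $\hat\nu=(g^{-L}\nu,0)$ is an involution. Covariance and $\nu p=y^L\tilde p$ give
$$H\hat\nu H=\mathsf E(\tfrac12y^{-L},p)\ \mathsf E(\tfrac12\tilde y^{-L},\tilde p)\ \hat\nu .$$
Apply the addition rule to the first two factors. The resulting matrix and integrands are invariant under the tilde, and they have at worst inverse square root singularities at $\pm2g$. They are therefore holomorphic in $\mathbb D$. So $H\hat\nu H$ is holomorphic in $\mathbb D$ and has zero central term.

Put $o=g^{-L}\omega$. The element $(\Psi^{[2]},0)^{-1}H\hat\nu H^{-1}(\Psi^{[2]},0)$ is an involution lying over $o$, so it equals $\hat o$. Multiplying it by (C.2) and using the last paragraph, we obtain
$$\hat o\,(\Omega,0)=(o\,\Omega,0),\qquad\text{that is,}\qquad c(o,\Omega)=\tfrac12c(o,o). \tag{C.4}$$

### C.3 The identity around the auxiliary pole

The integrands in (C.4) are periodic and decay at $\pm\infty$. Outside the cuts they are singular only at $u_0+i\mathbb Z$. Hence (C.4) also holds on a small circle about $u_0$, which we use from now on.

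Call a matrix *global* if it is meromorphic on the sphere with a pole at most at $u_0$. For two global matrices $c=0$, by the same contour deformation.

Let $T=1-\kappa\tau\,e_3e_3^*$. Conjugation by $T$ adds $\kappa\tau$ to $w_2$ and preserves $\omega_1,w_3,w_4$. So $o=T\,o_{\rm reg}T^{-1}$ with $o_{\rm reg}$ holomorphic at $u_0$. Since $\mathsf E(-\kappa\tau,e_3)=(T,0)$, equation (C.4) and covariance give
$$(o_{\rm reg}\Omega,0)\ \mathsf E(\kappa\tau,v)=(T^{-1}o\,\Omega,0),\qquad v=\Omega^{-1}e_3 . \tag{C.5}$$
Here we used that $T$ and $o\,\Omega=g^{-L}G$ are global.

Put $v_0=v(u_0)$ and $z=\langle v,v'\rangle|_{u_0}$, and define the global matrix
$$T_0=1-k\tau\,v_0v_0^*,\qquad k=\frac{\kappa}{1-\kappa z}.$$
We have $\langle v,v_0\rangle=-z(u-u_0)+\dots$. So the product $(1+\kappa\tau vv^*)T_0$ has at most a simple pole at $u_0$, with residue $(\kappa-k+\kappa kz)\,v_0v_0^*=0$. It is therefore holomorphic there.

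Multiply (C.5) on the right by $(T_0,0)$ and compare central terms. With $N=\kappa\tau vv^*$ we get
$$2\pi i\,\partial_\epsilon(\kappa z)=\tfrac12\oint\operatorname{tr}\dot NN'\,du+c(1+N,T_0). \tag{C.6}$$
No negative power of $g$ remains, and every quantity in (C.6) is holomorphic at $\epsilon=0$. Both terms on the right contain an undifferentiated factor of $\kappa$, through $N'$ and $T_0'$. At $\epsilon=0$, equation (3.9) gives $v=e_3-he_2$, so $z=h'(u_0)\ne0$. Dividing (C.6) by $2\pi iz$ yields (6.2).
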